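\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Optimal cumulant bounds for Toeplitz determinants]{Optimal cumulant bounds for Toeplitz determinants with slow Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a complex function on the unit circle with $|f_k|\le\kappa/|k|$, and let $C_m^{(n)}(f)$ be the $m$-th Taylor coefficient of $\log\det T_n(e^{tf})$. With no further assumption on $f$, we prove that $|C_m^{(n)}(f)|\le am^{-1}(\kappa/\kappa_*)^m$ for all $n$ and all $m\ge3$, where $a$ and $\kappa_*\in[\frac14,\frac12)$ are absolute constants. The bound is optimal up to the value of $a$. This solves a problem of Bradinoff and Duits. Once the quadratic term is removed, the determinant is bounded in $n$ throughout $|t|<1/(2\kappa)$, the largest disc on which it is defined for all such $f$. Exponential bounds on the coefficients extend to the Besov space $B^{1/3}_{3,\infty}$, and to no larger linear space. For real $f$ in this space, the normalized determinant is bounded exactly when the symbol is an $A_\infty$ weight. On the closure of the trigonometric polynomials we obtain a Strong Szeg\H{o} Limit Theorem in which the variance may diverge. The proofs compare $e^f$ with an explicit Bernstein--Szeg\H{o} symbol.
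\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To an integrable function $a$ on the unit circle $\T$, with Fourier coefficients $a_k$, one associates the Toeplitz matrix and the Toeplitz determinant
\[
T_n(a)=(a_{j-k})_{j,k=0}^{n-1},\qquad D_n(a)=\det T_n(a).
\]
This paper concerns symbols $a=e^{tf}$, where $t\in\mathbb C$ and $f$ is a complex function with
\begin{equation}\label{eq:kappa}
\kappa(f):=\sup_{k\ne0}|k||f_k|<\infty .
\end{equation}
Adding a constant $c$ to $f$ multiplies $D_n(e^{tf})$ by $e^{nct}$, so \emph{we assume throughout that $f_0=0$}. We study the coefficients in the expansion
\[
\log D_n(e^{tf})=\sum_{m=2}^\infty C_m^{(n)}(f)\,t^m
\]
and the remainder $F_n$ in the factorization
\begin{equation}\label{eq:F}
D_n(e^f)=e^{E_n(f)}F_n(e^f),\qquad E_n(f)=\sum_{k=1}^\infty\min(k,n)f_kf_{-k}.
\end{equation}
Since $C_2^{(n)}(f)=\frac12\Tr\bigl(T_n(f^2)-T_n(f)^2\bigr)=E_n(f)$, the $C_m^{(n)}(f)$ with $m\geq 3$ are the Taylor coefficients of $\log F_n(e^{tf})$. We ask how large they can be, uniformly in $n$, and for which $t$ the remainder stays bounded.

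\subsection{From the Strong Szeg\H{o} Limit Theorem to slow Fourier decay}

The Strong Szeg\H{o} Limit Theorem, in the form due to Johansson \cite{Joh}, says that
\begin{equation}\label{eq:SSLT}
\lim_{n\to\infty}D_n(e^f)=\exp\sum_{k=1}^\infty kf_kf_{-k}
\end{equation}
if $f\in H^{1/2}$, that is, if $\sum|k||f_k|^2<\infty$. In this case $F_n(e^f)\to1$. For H\"older symbols of small exponent, and for related classes of bounded symbols, there are higher-order formulas involving regularized operator determinants and correction terms built from the Wiener--Hopf factors; see \cite[Chapter 10]{BS} and \cite{Kar}. The normalization \eqref{eq:F} appears in work of Duits and Johansson \cite{DJ} on symbols that vary with $n$.

The classical functions that satisfy \eqref{eq:kappa} but lie outside $H^{1/2}$ have finitely many jumps and logarithmic singularities. For them the Fisher--Hartwig asymptotics are known \cite{Ehr,DIK1,DIK2}. Claeys and Krasovsky \cite{CK} described the merging of two singularities, and Fahs \cite{Fahs} proved two-sided bounds for positive symbols that are uniform in the positions of any number of singularities. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} recently extended the Fisher--Hartwig formula to circular $\beta$-ensembles. All of these results use the explicit form of the singularities.

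Bradinoff and Duits \cite{BD} took up the general class \eqref{eq:kappa}. Using the Baker--Campbell--Hausdorff formula, they proved for $m\ge3$ that
\begin{align}
|C_m^{(n)}(f)|&\le ac^m&&\text{if $f_+$ and $f_-$ are bounded},\label{eq:BD1}\\
|C_m^{(n)}(f)|&\le a(cm)^m&&\text{if $f$ is admissible};\label{eq:BD2}
\end{align}
see \cite[Theorems 2.1 and 2.10]{BD}. Here $f_\pm=\sum_{k\ge1}f_{\pm k}z^{\pm k}$, and admissibility means that $f_+$ and $f_-$ have bounded Nehari extensions that again satisfy \eqref{eq:kappa}. The constants depend on these additional data. The bound \eqref{eq:BD1} controls $F_n(e^{tf})$ for small $t$, but it excludes Fisher--Hartwig symbols. The bound \eqref{eq:BD2} includes them, but it cannot be summed. Bradinoff and Duits asked whether an exponential bound holds in general. They also expected that the smallness of $t$ could be relaxed \cite[Remark 2.7]{BD}.

\subsection{Informal discussion of the results}

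We show that \eqref{eq:kappa} alone implies
\[
|C_m^{(n)}(f)|\le\frac am\,\bigl(4\kappa(f)\bigr)^m,\qquad m\ge3,
\]
and we identify the best constant that can replace $4$. The symbol $|1-z|^{-2\kappa t}$, which stops being integrable at $\kappa t=\frac12$, suggests that this constant is $2$. The guess is correct for the remainder: $F_n(e^{tf})$ is bounded in $n$ whenever $|t|\kappa(f)<\frac12$. It is false for the coefficients, because the determinant can vanish inside that disc.

The proofs use two consequences of \eqref{eq:kappa}. The first is that $f$ has one third of a derivative in $L^3$. This governs the coefficients, and it cannot be weakened. The second is a Muckenhoupt condition. This governs the range of $t$, and for positive symbols it is both necessary and sufficient.

\subsection{Linear statistics of the CUE}

Let $U$ be a Haar distributed $n\times n$ unitary matrix and put $X_n(f)=\Tr f(U)$. Heine's identity reads $\mathbb E\,e^{tX_n(f)}=D_n(e^{tf})$, so $m!\,C_m^{(n)}(f)$ is the $m$-th cumulant of $X_n(f)$. Thus $F_n(e^{tf})$ compares the moment generating function of $X_n(f)$ with that of a Gaussian of the same variance. The formula $C_3^{(n)}(f)=\frac16\mathbb E\,X_n(f)^3$ makes sense for every $f\in L^3$, and we take it as the definition of $C_3^{(n)}$ on that space.

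\section{Statement of main results}

\subsection{Symbols with slow Fourier decay}

We shall see that $e^f$ is integrable when $\kappa(f)<\frac12$. We can therefore define the absolute constant
\[
\kappa_*=\inf\bigl\{\kappa(f):\ \kappa(f)<\tfrac12\ \text{ and }\ D_n(e^f)=0\text{ for some }n\bigr\}.
\]

\begin{theorem}\label{thm:main}
We have $\frac14\le\kappa_*<\frac12$. There is an absolute constant $a$ such that, for every $f$ satisfying \eqref{eq:kappa}, every $n\ge1$ and every $m\ge3$,
\begin{equation}\label{eq:main}
|C_m^{(n)}(f)|\le\frac am\Bigl(\frac{\kappa(f)}{\kappa_*}\Bigr)^m\le\frac am\bigl(4\kappa(f)\bigr)^m .
\end{equation}
The first inequality is optimal up to the value of $a$:
\begin{equation}\label{eq:optimal}
\limsup_{m\to\infty}\ m\,\kappa_*^m\sup_{n\ge1}\ \sup_{\kappa(f)\le1}|C_m^{(n)}(f)|\ \ge\ 1 .
\end{equation}
\end{theorem}

\begin{remark}
We have not determined the numerical value of $\kappa_*$. The supremum in \eqref{eq:optimal} runs over complex $f$, and we do not know whether the rate improves when $f$ is required to be real.
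\end{remark}

For the determinant itself the threshold is explicit. Here and below we often absorb $t$ into $f$.

\begin{theorem}\label{thm:disc}
For each $\kappa<\frac12$ there is a constant $A$ such that, if $\kappa(f)\le\kappa$, then $e^f\in L^1$ and
\[
|F_n(e^f)|\le A\qquad\text{for all }n .
\]
If $f$ is also real, then $F_n(e^f)\ge1/A$ for all $n$.
\end{theorem}

Neither restriction can be removed. The function $f=-\log|1-z|$ has $\kappa(f)=\frac12$ and $e^f\notin L^1$. For every $n$ there is a complex $f$ with $\kappa(f)<\frac12$ and $F_n(e^f)=0$; see Proposition \ref{prop:zeros}.

\subsection{A maximal class of symbols}

Put $W_0(z)=z$. For $j\ge1$ let $W_j$ be the polynomial whose $k$-th coefficient equals $1$ at $k=2^j$, vanishes outside $(2^{j-1},2^{j+1})$, and is linear in $k$ on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. The dyadic pieces of $f$ are
\[
u_j^+=W_j*f,\qquad u_j^-=\overline{W_j}*f,\qquad\text{so that}\quad f_\pm=\sum_{j\ge0}u_j^\pm .
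\]

\begin{definition}
The Besov space $\B=B^{1/3}_{3,\infty}$ is the Banach space of all $f\in L^3(\T)$ with $f_0=0$ and
\[
\|f\|_\B=\sup_{j\ge0}2^{j/3}\bigl(\|u_j^+\|_3+\|u_j^-\|_3\bigr)<\infty .
\]
The closure of the trigonometric polynomials in $\B$ is denoted by $\B_0$. It consists of the $f$ for which $2^{j/3}\|u_j^\pm\|_3\to0$.
\end{definition}

Every $f$ satisfying \eqref{eq:kappa} belongs to $\B$, by Lemma \ref{lem:besov}.

\begin{theorem}\label{thm:besov}
There is an absolute constant $c$ such that, for $f\in\B$, $n\ge1$ and $m\ge3$,
\[
|C_m^{(n)}(f)|\le\bigl(c\|f\|_\B\bigr)^m .
\]
Conversely, if $f\in L^3$ and $\sup_n|C_3^{(n)}(f+u)|<\infty$ for every $u\in\B$, then $f\in\B$.
\end{theorem}

So in any linear space larger than $\B$, already the third cumulant is unbounded for some element.

We turn to large symbols. Write $\av u_I$ for the mean of $u$ over an arc $I\subset\T$, where $I=\T$ is allowed. For real $u\in L^1$ put
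\[
[u]=\sup_I\bigl\langle e^{u-\av u_I}\bigr\rangle_I\in[1,\infty].
\]
The weight $e^u$ lies in the Muckenhoupt class $A_\infty$ if and only if $[u]<\infty$, and in $A_2$ if and only if both $[u]$ and $[-u]$ are finite \cite{Hru,GR}. Let $\widetilde f=-i(f_+-f_-)$ be the conjugate function,\footnote{In \cite{BD} the tilde denotes the reflection $z\mapsto1/z$.} and set
\[
\Lambda(f)=\max\bigl\{[\Re f],\ [\Im\widetilde f\,],\ [-\Im\widetilde f\,]\bigr\},\qquad
\Omega=\{f\in\B:\Lambda(f)<\infty\}.
\]
If $f$ is real, then so is $\widetilde f$, and $\Lambda(f)=[f]$.

\begin{theorem}\label{thm:weights}
For each $M\ge1$ there is a constant $A$ with the following properties. Let $\|f\|_\B\le M$.
\begin{enumerate}
\item If $\Lambda(f)\le M$, then $|F_n(e^f)|\le A$ for all $n$.
\item If $f$ is real and $e^f\in L^1$, then
\[
\inf_nF_n(e^f)\ge1/A\qquad\text{and}\qquad\sup_nF_n(e^f)\ge[f]/A .
\]
\end{enumerate}
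In particular, for real $f\in\B$ with $e^f\in L^1$, we have $\log D_n(e^f)=E_n(f)+\mathcal O(1)$ if and only if $e^f\in A_\infty$.
\end{theorem}

The following corollary extends \cite[Corollary 2.5]{BD}, where $f_\pm$ are bounded and the exponents are small.

\begin{corollary}\label{cor:mixed}
Let $f$ be real with $|k||f_k|=\kappa$ for $k\neq0$. Let $s_1,\dots,s_r\in\mathbb R$ and $\sigma=\sum|s_j|$, and suppose that $e^{\sigma\sgn(s_j)f}\in A_\infty$ for each $j$. This holds for all $s_j$ if $f$ is bounded, and for all $f$ if $\kappa\sigma<\frac12$. Then, uniformly in $n$ and $\eta_1,\dots,\eta_r$,
\[
\mathbb E\exp\sum_{j=1}^rs_j\Tr f(e^{-i\eta_j}U)\ \asymp\ \prod_{j,l=1}^r\Bigl(|e^{i\eta_j}-e^{i\eta_l}|+\frac1n\Bigr)^{-\kappa^2s_js_l}.
\]
\end{corollary}

\begin{proof}
The case $\kappa\sigma<\frac12$ of the hypothesis follows from Lemma \ref{lem:half}. The function $u(z)=\sum s_jf(e^{-i\eta_j}z)$ is a convex combination of rotations of the functions $\sigma\sgn(s_j)f$. Hence $\|u\|_\B$ and, by H\"older's inequality, $[u]$ are bounded uniformly in the $\eta_j$. Theorem \ref{thm:weights} gives $D_n(e^u)\asymp e^{E_n(u)}$. It remains to insert the uniform estimate
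$\sum_{k\geq 1}\min(k,n)k^{-2}\cos k\eta=-\log(|1-e^{i\eta}|+1/n)+\mathcal O(1)$,
which follows from \eqref{eq:UN}.
\end{proof}

\subsection{A limit theorem}

Our last result says that the asymptotic behavior of the remainder depends only on the class of $f$ modulo $\B_0$.

\begin{theorem}\label{thm:limit}
If $f\in\Omega$ and $V\in\B_0$, then $f+V\in\Omega$ and $F_n(e^{f+V})-F_n(e^f)\to0$ as $n\to\infty$. In particular, for every complex $V\in\B_0$,
\begin{equation}\label{eq:newszego}
D_n(e^V)=\exp\Bigl(\sum_{k=1}^\infty\min(k,n)V_kV_{-k}\Bigr)\bigl(1+o(1)\bigr).
\end{equation}
\end{theorem}

The space $\B_0$ contains $H^{1/2}$ and all continuous functions satisfying \eqref{eq:kappa}, by Lemma \ref{lem:besov}. So \eqref{eq:newszego} extends \eqref{eq:SSLT}.

\subsection{Overview of the proof}

The central result is Theorem \ref{thm:weights}(1). Its proof has three ingredients.

\subsubsection{An exactly solvable approximation}
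We write $f=g+h$, where $\|h\|_3^3=\mathcal O(1/n)$ and $e^{-g_\pm}$ are polynomials in $z^{\pm1}$ of degree at most $n$. To construct $g$ we replace each factor $\exp(-u_j^\pm)$ of low frequency by $(1-u_j^\pm/N_j)^{N_j}$, and discard the other factors. Then $e^g$ is a symbol of Bernstein--Szeg\H{o} type, so $D_n(e^g)$ and the Christoffel--Darboux projection $\Pi$ are known exactly.

\subsubsection{A regularized determinant}
The ratio $D_n(e^f)/D_n(e^g)$ is equal to $\det(I+\Pi(e^h-1)\Pi)$. The operator $\Pi(e^h-1)\Pi$ is bounded in the Schatten class $S_3$, so only the traces of its first two powers matter.

\subsubsection{Weighted estimates}
The Muckenhoupt conditions control the large values of $e^h$ and the off-diagonal decay of $\Pi$. They allow us to show that the two traces combine with $\log D_n(e^g)$ to give $E_n(f)+\mathcal O(1)$.

The bounds on the coefficients then follow from complex analysis in $t$.

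\subsection{Overview of the rest of the paper}

Section \ref{sec:examples} gives examples, and Section \ref{sec:prel} collects facts on Besov spaces, weights and determinants. The approximation is built in Section \ref{sec:approx}. Theorem \ref{thm:weights} is proved in Section \ref{sec:bounds}, and the other theorems in Section \ref{sec:proofs}.

\section{Examples}\label{sec:examples}

\subsection{Bounded functions}
Let $\kappa(f)<\infty$. If $f_\pm$ are bounded, as in \eqref{eq:BD1}, then $tf\in\Omega$ for every $t\in\mathbb C$, so $F_n(e^{tf})$ is bounded in $n$ for every $t$. If $f$ is real and bounded, then $F_n(e^{tf})\asymp1$ for every real $t$. If $f$ is continuous, then $F_n(e^{tf})\to1$ for every $t\in\mathbb C$. The last case gives full asymptotics for the continuous examples in \cite[Section 3]{BD}, such as $\sum k^{-1}\cos(kx+k^\gamma)$ with $0<\gamma<1$ and, almost surely, $\sum\pm k^{-1}\cos kx$.

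\subsection{Fisher--Hartwig singularities on a rough background}
For distinct $z_1,\dots,z_r\in\T$ let
\[
f(z)=\sum_{j=1}^r\bigl((\alpha_j+\beta_j)\log(1-z/z_j)+(\alpha_j-\beta_j)\log(1-z_j/z)\bigr).
\]
Up to bounded functions, $\Re f=\sum2\Re\alpha_j\log|z-z_j|$ and $\Im\widetilde f=-\sum2\Re\beta_j\log|z-z_j|$. Hence $f\in\Omega$ exactly when $\Re\alpha_j>-\frac12$ and $|\Re\beta_j|<\frac12$ for all $j$. In this range $|D_n(e^f)|\asymp n^{\Re\sum(\alpha_j^2-\beta_j^2)}\asymp|e^{E_n(f)}|$ for large $n$, by \cite{Ehr,DIK1}. Theorem \ref{thm:limit} therefore gives
\[
D_n(e^{f+V})=D_n(e^f)\,e^{E_n(f+V)-E_n(f)}\bigl(1+o(1)\bigr)
\]
for every $V\in\B_0$. In particular the background $V$ may be an unbounded function in $H^{1/2}$.

The condition on $\Im\widetilde f$ cannot be dropped from Theorem \ref{thm:weights}(1). If $r=2$, $\alpha_j=0$ and $\beta_1=-\beta_2=\beta\in(\frac12,1)$, then $|D_n(e^f)|\asymp n^{-2(1-\beta)^2}$ for large $n$ by \cite{DIK1}, so $|F_n(e^f)|\asymp n^{4\beta-2}$. We do not claim that the condition is necessary for each individual complex $f$.

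\subsection{Variance of polynomial growth}
The function $\sum_j2^{-j/3}\cos2^jx$ lies in $\B$. The variance of its linear statistic is of order $n^{1/3}$, while each higher cumulant is bounded. All H\"older functions of exponent greater than $\frac13$ lie in $\B_0$ and satisfy \eqref{eq:newszego}.

\section{Preliminaries}\label{sec:prel}

We write $z=e^{ix}$ and regard functions on $\T$ also as periodic functions of $x$. A prime means $d/dx$. Integrals over $\T$, the norms $\|\cdot\|_p$ and the measure $|I|$ refer to $dx/2\pi$, while lengths and distances are in radians. We denote by $\mathcal P_n$ the polynomials in $z$ of degree less than $n$, and by $P$ the Riesz projection onto the nonnegative frequencies. The Fej\'er kernel $K_N$ has coefficients $\max(1-|k|/N,0)$. In this section the constants in $\lesssim$ are absolute.

\subsection{The Besov space}

\begin{lemma}\label{lem:besov}
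For $f\in\B$ we have
\begin{gather}
\|u_j^+\|_\infty+\|u_j^-\|_\infty\le2\|f\|_\B,\label{eq:nikolskii}\\
\|u_j^\pm(\cdot+y)-u_j^\pm\|_3\le2\min(1,2^j|y|)\,2^{-j/3}\|f\|_\B,\label{eq:shift}\\
\|f\|_{BMO}:=\sup_I\bigl\langle|f-\av f_I|\bigr\rangle_I\lesssim\|f\|_\B.\label{eq:bmo}
\end{gather}
If $\kappa(f)<\infty$, then $\|f\|_\B\lesssim\kappa(f)$, and $f\in\B_0$ if $f$ is also continuous. Moreover $H^{1/2}\subset\B_0$.
\end{lemma}

\begin{proof}
Let $u=u_j^\pm$. Since $u^2$ has at most $2^{j+2}$ nonzero coefficients,
$\|u\|_\infty^4\le2^{j+2}\|u\|_4^4\le2^{j+2}\|u\|_\infty\|u\|_3^3$. This gives \eqref{eq:nikolskii}. Bernstein's inequality $\|u'\|_p\le2^{j+1}\|u\|_p$ gives \eqref{eq:shift}. Summing over $j$ yields $\|f(\cdot+y)-f\|_3^3\lesssim|y|\|f\|_\B^3$, and so
\[
\bigl\langle|f-\av f_I|^3\bigr\rangle_I\le|I|^{-2}\iint_{I\times I}|f(x)-f(y)|^3\lesssim\|f\|_\B^3 .
\]
The remaining claims follow from $2^j\|u\|_3^3\le2^j\|u\|_2^2\,\|u\|_\infty$ and $\|u\|_\infty^2\le2^{j+1}\|u\|_2^2$. Indeed, $2^j\|u\|_2^2$ is $\mathcal O(\kappa(f)^2)$, and it tends to zero if $f\in H^{1/2}$. If $f$ is continuous, then $\|u_j^\pm\|_\infty\to0$, because $\|W_j\|_1\le\frac32$.
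\end{proof}

\subsection{Muckenhoupt weights}

We use the following facts about real functions. The first comes from the inequalities of H\"older and Jensen. For the others see \cite[Chapters II and IV]{GR} and \cite{Hru,HMW}.
\begin{itemize}
\item[(W1)] The function $u\mapsto\log[u]$ is convex, and $[u+b]\le e^{2\|b\|_\infty}[u]$. If $u^*$ is an average of translates of $u$, then $[u^*]\le[u]$.
\item[(W2)] (Reverse H\"older inequality.) If $[u]\le L$, then $[su]\le L'$ for some $s>1$ and $L'$ that depend only on $L$.
\item[(W3)] (John--Nirenberg.) If $\|u\|_{BMO}$ is smaller than a certain absolute constant, then $[u]\le2$.
\item[(W4)] (Hunt--Muckenhoupt--Wheeden.) If $[u]\le L$ and $[-u]\le L$, then $P$ is bounded on $L^2(e^u\,dx)$, with a bound that depends only on $L$.
\end{itemize}

\begin{lemma}\label{lem:omega}
The set $\Omega$ is convex and open in $\B$, the function $\Lambda$ is locally bounded on it, and $\Omega+\B_0=\Omega$. For $f^{(1)},\dots,f^{(r)}\in\B$, the function $t\mapsto F_n(\exp\sum t_lf^{(l)})$ is analytic on the set of $t\in\mathbb C^r$ for which the exponent lies in $\Omega$.
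\end{lemma}

\begin{proof}
Convexity follows from (W1). By (W3) and \eqref{eq:bmo} there is an absolute $c_0>0$ such that
\begin{equation}\label{eq:smallball}
\Lambda(u)\le2\qquad\text{whenever }\|u\|_\B\le c_0 .
\end{equation}
Given $f\in\Omega$, use (W2) to choose $s>1$ with $\Lambda(sf)<\infty$, and let $s'=s/(s-1)$. Since $f+u$ is a convex combination of $sf$ and $s'u$, we have $\Lambda(f+u)\le\max(\Lambda(sf),2)$ for $\|u\|_\B\le c_0/s'$. Every element of $\B_0$ is the sum of such a $u$ and a trigonometric polynomial, so $f+\B_0\subset\Omega$.

Finally, $\|e^f\|_1\le\Lambda(f)$. For $t$ in a small cube of $\mathbb C^r=\mathbb R^{2r}$, convexity shows that $|\exp\sum t_lf^{(l)}|$ is dominated by the sum of its values at the vertices. Hence its Fourier coefficients are analytic in $t$.
\end{proof}

\begin{lemma}\label{lem:CZ}
Let $u$ be real on an arc $I_0$, with $\av{|u|}_{I_0}\le\lambda$ and $\lambda\ge1$. Suppose that $\av{e^{u-\av u_I}}_I\le L$ for all arcs $I\subset I_0$. Then
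\[
\int_{I_0\cap\{u>\lambda\}}e^u\le Le^{2\lambda}\int_{I_0}|u|^3 .
\]
\end{lemma}

\begin{proof}
We use the Calder\'on--Zygmund decomposition. The maximal dyadic subarcs $I$ of $I_0$ with $\av{|u|}_I>\lambda$ are disjoint and cover $\{u>\lambda\}$ up to a null set. Each has $\av{|u|}_I\le2\lambda$, so $\int_Ie^u\le Le^{2\lambda}|I|$. Each also has $|I|\le\int_I|u|^3$, by Jensen's inequality. Now sum over $I$.
\end{proof}

Let $U_N(x)=\sum_{|k|>N}e^{ikx}/|k|$ and $H_N=\sum_{k=1}^N1/k$. Summation by parts and the formula $U_0=-2\log|1-z|$ give, for $N\ge1$,
\begin{equation}\label{eq:UN}
U_N(x)=
\begin{cases}
\mathcal O\bigl(1/(N|x|)\bigr),&1/N\le|x|\le\pi,\\
-2\log|x|-2H_N+\mathcal O(N^2x^2),&0<|x|\le1/N .
\end{cases}
\end{equation}
The next lemma is a localized and sharp form of the comparison with the logarithm that is used in \cite{BD} to prove integrability for small $t$.

\begin{lemma}\label{lem:half}
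If $\kappa(f)\le\kappa<\frac12$, then $\Lambda(f)\lesssim1/(1-2\kappa)$.
\end{lemma}

\begin{proof}
Each of $\Re f$ and $\pm\Im\widetilde f$ is a real function $u$ with $\kappa(u)\le\kappa$. Let $I$ be an arc. By a rotation we may center it at $0$. Choose $N\ge1$ such that its length lies in $[\pi/N,2\pi/N]$, and let $w=\sum_{|k|>N}u_kz^k$. Then $|(u-w)'|\le N$ and $|\av w_I|\le|I|^{-1/2}\|w\|_2\lesssim1$. Also $K_N\gtrsim N$ on $I$. Therefore
\[
\bigl\langle e^{u-\av u_I}\bigr\rangle_I\lesssim\av{e^w}_I\lesssim\int K_Ne^w .
\]
Let $\mathsf P_r$ be the Poisson kernel. The Fourier coefficients of $K_N$ are nonnegative, and those of $w$ are dominated in modulus by those of $\kappa U_N$. Expanding the exponential and then using Jensen's inequality, we get
\[
\int K_Ne^{\mathsf P_r*w}\le\int K_Ne^{\kappa\mathsf P_r*U_N}\le\int K_N\,\bigl(\mathsf P_r*e^{\kappa U_N}\bigr).
\]
Let $r\uparrow1$. Fatou's lemma and \eqref{eq:UN} give
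\[
\int K_Ne^w\le\int K_Ne^{\kappa U_N}\lesssim1+N\int_0^{1/N}(Nx)^{-2\kappa}\,dx\lesssim\frac1{1-2\kappa}.\qedhere
\]
\end{proof}

\subsection{Operator determinants}

Let $\|\cdot\|_{S_p}$ be the Schatten norm. Weyl's inequality says that the eigenvalues $\lambda_j$ of a finite rank operator $Z$ satisfy $\sum|\lambda_j|^3\le\|Z\|_{S_3}^3$. There is an absolute $c$ with $\log|1+\lambda|\le\Re(\lambda-\lambda^2/2)+c|\lambda|^3$ for all $\lambda\in\mathbb C$. Together these give the standard bound
\begin{equation}\label{eq:det3}
\log|\det(I+Z)|\le\Re\bigl(\Tr Z-\tfrac12\Tr Z^2\bigr)+c\|Z\|_{S_3}^3 .
\end{equation}
If all $\lambda_j$ lie in $[e^{-1}-1,e-1]$, the same argument gives
\begin{equation}\label{eq:det3real}
\log\det(I+Z)=\Tr Z-\tfrac12\Tr Z^2+\mathcal O\bigl(\|Z\|_{S_3}^3\bigr).
\end{equation}
We also use H\"older's inequality and Riesz--Thorin interpolation for the Schatten classes. See \cite[Chapters 1, 2 and 9]{Sim2}.

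\section{Approximation by Bernstein--Szeg\H{o} symbols}\label{sec:approx}

In this section and the next we fix $n\ge1$, $M\ge1$ and $f$ with $\|f\|_\B\le M$. \emph{The constants in $\lesssim$ and $\mathcal O$ depend only on $M$.}

\subsection{Construction of the approximation}

\begin{lemma}\label{lem:approx}
There is a decomposition $f=g+h$, with $g$ analytic near $\T$, $g_0=0$, and $g$ real if $f$ is real, such that the following hold.
\begin{enumerate}
\item The functions $p=e^{-g_+}$ and $q=e^{-g_-}$ are polynomials of degree at most $n$ in $z$ and in $1/z$ respectively. They have no zeros in $|z|\le1$ and in $|z|\ge1$ respectively, and $p(0)=q(\infty)=1$.
\item $\|g_+'\|_\infty+\|g_-'\|_\infty\le n/2$.
\item $\|g_\pm(\cdot+y)-g_\pm\|_3\lesssim\min(|y|^{1/3},n^{2/3}|y|)$.
\item $\|h_\pm\|_3\lesssim n^{-1/3}$.
\item $\sum_{k\ge1}k\,(g_kg_{-k}+g_kh_{-k}+h_kg_{-k})+E_n(h)=E_n(f)+\mathcal O(1)$.
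\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the largest integer with $40M2^J\le n$, so that $2^J\asymp n$. Define
\[
g_\pm=-\sum_{0\le j\le J}N_j\log\Bigl(1-\frac{u_j^\pm}{N_j}\Bigr),\qquad N_j=\bigl\lceil4M2^{(J-j)/2}\bigr\rceil .
\]
If $J<0$ the sums are empty and $g=0$. By \eqref{eq:nikolskii} and the maximum principle, $|u_j^\pm|/N_j\le\frac12$ for $|z|^{\pm1}\le1$. The polynomials $e^{-g_\pm}=\prod_j(1-u_j^\pm/N_j)^{N_j}$ have degree at most
\[
\sum_{j\le J}2^{j+1}N_j\le10M2^J\sum_{l\ge0}2^{-l/2}\le n .
\]
This proves (1). If $f$ is real, then $u_j^-=\overline{u_j^+}$ and $g$ is real.

The map $\zeta\mapsto-N_j\log(1-\zeta/N_j)$ is $2$-Lipschitz on $|\zeta|\le N_j/2$. By Bernstein's inequality and \eqref{eq:nikolskii}, the left side of (2) is therefore at most $\sum_{j\le J}2\cdot2^{j+1}\cdot2M\le16M2^J\le n/2$. In the same way, (3) follows by summing \eqref{eq:shift} over $j\le J$.

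Put $r_\pm=g_\pm-\sum_{j\le J}u_j^\pm$ and $r=r_++r_-$. Pointwise we have $|r_\pm|\le\sum_j|u_j^\pm|^2/N_j$ and $|r_\pm'|\le2\sum_j|u_j^\pm||(u_j^\pm)'|/N_j$. Hence
\begin{equation}\label{eq:r}
\|r_\pm\|_3\lesssim\sum_{j\le J}2^{-j/3}2^{-(J-j)/2}\lesssim n^{-1/3},\qquad
\|r_\pm'\|_{3/2}\lesssim\sum_{j\le J}2^{j/3}\lesssim n^{1/3}.
\end{equation}
Since $h_\pm=\sum_{j>J}u_j^\pm-r_\pm$, we obtain (4).

For $|k|>n$ we have $g_k=r_k$. So the left side of (5), minus $E_n(f)$, equals
\[
\sum_{k>n}(k-n)\bigl(r_k(r+h)_{-k}+r_{-k}h_k\bigr)
=\int_n^\infty\sum_{k>s}k\bigl(r_k(r+h)_{-k}+r_{-k}h_k\bigr)\,\frac{n\,ds}{s^2}.
\]
By M.~Riesz's theorem, the projections onto half-lines of frequencies are uniformly bounded on $L^3$. The inner sum is thus at most a constant times
$(\|r_+'\|_{3/2}+\|r_-'\|_{3/2})(\|r\|_3+\|h\|_3)$, which is $\mathcal O(1)$ by \eqref{eq:r} and (4). This proves (5).
\end{proof}

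\subsection{The Christoffel--Darboux projection}

From now on $g$ and $h$ are as in Lemma \ref{lem:approx}, and
\[
\delta=\delta(x,y)=\widetilde g(x)-\widetilde g(y),\qquad b=e^{-i\widetilde g/2}.
\]
The following identities go back to Bernstein and Szeg\H{o} for positive symbols and to Baxter for complex ones; see \cite{Sz,Bax,Sim1}. We include a proof.

\begin{lemma}\label{lem:exact}
We have $D_n(e^g)=\exp\sum_{k\ge1}kg_kg_{-k}$. The kernel
\[
\Pi(x,y)=e^{g(x)/2}e^{g(y)/2}\sum_{j,k=0}^{n-1}\bigl(T_n(e^g)^{-1}\bigr)_{jk}\,e^{ijx-iky}
\]
is given by
\begin{equation}\label{eq:kernel}
\Pi(x,y)=e^{i(n-1)(x-y)/2}\,\frac{\sin\frac12\bigl(n(x-y)+\delta(x,y)\bigr)}{\sin\frac12(x-y)} .
\end{equation}
The operator on $L^2(\T)$ with this kernel is
\begin{equation}\label{eq:operator}
\Pi=b\,P\,b^{-1}-z^nb^{-1}P\,b\,z^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
For $N\ge n$ let
\[
L(z,\zeta)=\frac{p(z)q(\zeta)-(z/\zeta)^Nq(z)p(\zeta)}{1-z/\zeta}.
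\]
The numerator is a polynomial of degree at most $N$ in each of $z$ and $1/\zeta$, and it vanishes at $z=\zeta$. So $L=\sum_{j,k=0}^{N-1}L_{jk}z^j\zeta^{-k}$. For $|z|<1$ and $0\le l<N$, integration over $\zeta\in\T$ gives
\[
\int L(z,\zeta)\zeta^le^{g(\zeta)}
=p(z)\int\frac{\zeta^l}{p(\zeta)(1-z/\zeta)}-z^Nq(z)\int\frac{\zeta^{l-N}}{q(\zeta)(1-z/\zeta)}=z^l .
\]
Here the first term is evaluated by Cauchy's formula, and the second integrand contains only negative powers of $\zeta$. Thus $(L_{jk})=T_N(e^g)^{-1}$.

If $N>n$, then $L_{00}=1$, and Cramer's rule gives $D_{N-1}(e^g)=D_N(e^g)$. So $D_n(e^g)=\lim_ND_N(e^g)$, and \eqref{eq:SSLT} evaluates the limit. Taking $N=n$ and using $pe^{g/2}=b$ and $qe^{g/2}=b^{-1}$, we get \eqref{eq:kernel} and \eqref{eq:operator}.
\end{proof}

Let $T=T_n(e^g)$. Define $Y:\mathbb C^n\to L^2$ and $Y':L^2\to\mathbb C^n$ by $Yc=e^{g/2}\sum_jc_jz^j$ and $Y'\psi=((e^{g/2}\psi)_k)_{k=0}^{n-1}$. Then $Y'Y=T$ and $\Pi=YT^{-1}Y'$. Hence $\Pi^2=\Pi$. If $f$ is real, $\Pi$ is the orthogonal projection onto $e^{g/2}\mathcal P_n$.

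For $v\in L^1$ let $\Pi_v=\Pi v\Pi$ be the operator with kernel $\int\Pi(x,s)v(s)\Pi(s,y)\frac{ds}{2\pi}$. It equals $YT^{-1}T_n(e^gv)T^{-1}Y'$, and so it has the same nonzero eigenvalues as $T^{-1}T_n(e^gv)$. Therefore
\begin{equation}\label{eq:ratio}
D_n\bigl(e^g(1+v)\bigr)=D_n(e^g)\det(I+\Pi_v).
\end{equation}

\section{Bounds on the determinant}\label{sec:bounds}

In this section we assume in addition that $[\pm\Im\widetilde f\,]\le M$. This is automatic if $f$ is real. Let $\phi=\Im\widetilde g$, so that $|b|^2=e^\phi$. We first observe that
\begin{equation}\label{eq:phi}
[\phi]+[-\phi]\lesssim1 .
\end{equation}
To see this, let $u^*(x)$ be the mean of $u$ over $[x-1/n,x+1/n]$. Lemma \ref{lem:approx} gives $|\phi-\phi^*|\le\frac12$ and $|\widetilde h^*|\lesssim n^{1/3}\|\widetilde h\|_3\lesssim1$. So $\phi=(\Im\widetilde f)^*+\mathcal O(1)$, and (W1) gives \eqref{eq:phi}.

\subsection{Estimates on the kernel}

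Let $d=d(x,y)\in[0,\pi]$ be the distance on the circle, and define the symmetric functions
\[
\omega=1+nd,\qquad\mu=n^2\omega^{-2}e^{|\phi(x)-\phi(y)|},\qquad\rho=\frac{\min(1,|\delta|)}{\min(1,nd)} .
\]
We have $|\delta|\le nd/2$ and $\Im\delta=\phi(x)-\phi(y)$. Recall that $|\sin\zeta|\le\min(1,|\zeta|)e^{|\Im\zeta|}$ and $\sin^2\zeta-\sin^2\xi=\sin(\zeta-\xi)\sin(\zeta+\xi)$. From \eqref{eq:kernel} we thus get
\begin{equation}\label{eq:pointwise}
|\Pi(x,y)|^2\lesssim\mu,\qquad
\bigl|\Pi(x,y)\Pi(y,x)-nK_n(x-y)\bigr|\lesssim\mu\rho .
\end{equation}

\begin{lemma}\label{lem:mu}
There is an $\varepsilon>0$, depending only on $M$, such that
\[
\sup_x\int\mu\,\omega^{\varepsilon}\,dy\lesssim n\qquad\text{and}\qquad\iint\mu\,\rho^3\omega^{-2\varepsilon}\lesssim1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and (W2), $[\pm s\phi]\lesssim1$ for some $s>1$ that depends only on $M$. Put $\varepsilon=\frac12(1-1/s)$. Fix $x$, and for $l\geq 0$ let $I_l=\{y:d(x,y)\le2^l/n\}$. Consider the two means $\av{e^{\pm s(\phi-\phi(x))}}_{I_l}$. Their product is at most $[s\phi][-s\phi]\lesssim1$. Each is $\gtrsim2^{-l}$, since $|\phi-\phi(x)|\le\frac12$ on $I_0$. So each is $\lesssim2^l$, and H\"older's inequality gives
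\[
\int_{I_l}e^{|\phi-\phi(x)|}\lesssim n^{-1}2^{l(1+1/s)}.
\]
It follows that $\int\mu\omega^\varepsilon dy\lesssim n\sum_l2^{l(\varepsilon-1+1/s)}\lesssim n$.

We turn to the double integral. On $\{d\le1/n\}$ we have $\mu\lesssim n^2$. For $|y|\le1/n$, Lemma \ref{lem:approx}(3) gives $\int\rho(x+y,x)^3dx\lesssim1/n$. So this region contributes $\mathcal O(1)$.

For the rest, let $G=e^{|\phi(x)-\phi(y)|}\min(1,|\delta|)^3$. We claim that, for every arc $I$,
\begin{equation}\label{eq:square}
\iint_{I\times I}G\lesssim\iint_{I\times I}|\delta|^3 .
\end{equation}
Put $u=\phi-\av\phi_I$ and $\lambda=[\phi]+[-\phi]$, so that $\av{|u|}_I\le\av{e^{|u|}}_I\le\lambda\lesssim1$. Where $|u(x)|\le\lambda$ and $|u(y)|\le\lambda$, we have $G\le e^{2\lambda}|\delta|^3$. By Lemma \ref{lem:CZ} applied to $\pm u$, and by Jensen's inequality, the remaining part of $I\times I$ contributes at most
\[
2\int_Ie^{|u|}\int_{I\cap\{|u|>\lambda\}}e^{|u|}\lesssim|I|\int_I|u|^3\le\iint_{I\times I}|\phi(x)-\phi(y)|^3 .
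\]
This proves \eqref{eq:square}. Now average \eqref{eq:square} over all arcs of length $\min(2\ell,2\pi)$ and use Lemma \ref{lem:approx}(3). For every $\ell>0$ we obtain
\[
\iint_{d\le\ell}G\lesssim\iint_{d\le2\ell}|\delta|^3\lesssim\ell^2 .
\]
For $l\ge1$, the region $2^{l-1}<nd\le2^l$ therefore contributes $\mathcal O(2^{-2\varepsilon l})$ to the double integral. These contributions are summable.
\end{proof}

\subsection{The first two traces}

\begin{proposition}\label{prop:traces}
Suppose that $v\in L^1$ and $\|v-h-\frac12h^2\|_1\lesssim1/n$. Then $\|\Pi_v\|_{S_3}\lesssim1$ and
\[
\sum_{k\ge1}kg_kg_{-k}+\Tr\Pi_v-\tfrac12\Tr\Pi_v^2=E_n(f)+\mathcal O(1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:operator}, \eqref{eq:phi} and (W4), $\|\Pi\|_{op}\lesssim1$. Hence $\|\Pi_u\|_{op}\lesssim\|u\|_\infty$. By \eqref{eq:pointwise} and Lemma \ref{lem:mu},
\[
\|\Pi_u\|_{S_1}\le\int|u(s)|\,\|\Pi(\cdot,s)\|_2\,\|\Pi(s,\cdot)\|_2\,\frac{ds}{2\pi}\lesssim n\|u\|_1 .
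\]
Interpolation gives $\|\Pi_u\|_{S_\sigma}\lesssim n^{1/\sigma}\|u\|_\sigma$ for $1\le\sigma<\infty$. Write $v=h+\frac12h^2+w$. Since $\|h\|_3\lesssim n^{-1/3}$, we find
\[
\|\Pi_h\|_{S_3}+\|\Pi_{h^2}\|_{S_{3/2}}+\|\Pi_w\|_{S_1}\lesssim1 .
\]
Thus $\|\Pi_v\|_{S_3}\lesssim1$, and $|\Tr\Pi_v^2-\Tr\Pi_h^2|\le\|\Pi_{v-h}\|_{S_{3/2}}\|\Pi_{v+h}\|_{S_3}\lesssim1$. Consequently
\begin{equation}\label{eq:twotraces}
\Tr\Pi_v-\tfrac12\Tr\Pi_v^2=\Tr\Pi_h+\tfrac12\bigl(\Tr\Pi_{h^2}-\Tr\Pi_h^2\bigr)+\mathcal O(1).
\end{equation}

By \eqref{eq:kernel}, $\Pi(x,x)=n+\widetilde g'(x)=n+\sum_k|k|g_ke^{ikx}$. As $h_0=0$,
\begin{equation}\label{eq:first}
\Tr\Pi_h=\int h(x)\Pi(x,x)=\sum_{k\ge1}k(g_kh_{-k}+h_kg_{-k}).
\end{equation}
Since $\Pi^2=\Pi$,
\[
\tfrac12\bigl(\Tr\Pi_{h^2}-\Tr\Pi_h^2\bigr)=\frac14\iint\bigl(h(x)-h(y)\bigr)^2\,\Pi(x,y)\Pi(y,x).
\]
If we replace $\Pi(x,y)\Pi(y,x)$ by $nK_n(x-y)$, the right side becomes $E_n(h)$. By \eqref{eq:pointwise}, H\"older's inequality and Lemma \ref{lem:mu}, the error is at most a constant times
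\begin{align*}
\iint|h(x)|^2\mu\rho
&\le\Bigl(\iint|h(x)|^3\mu\,\omega^\varepsilon\Bigr)^{2/3}\Bigl(\iint\mu\,\rho^3\omega^{-2\varepsilon}\Bigr)^{1/3}\\
&\lesssim\bigl(n\|h\|_3^3\bigr)^{2/3}\lesssim1 .
\end{align*}
Combine this with \eqref{eq:twotraces}, \eqref{eq:first} and Lemma \ref{lem:approx}(5).
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}

\begin{proof}[Proof of part (1)]
Divide $\T$ into $n$ equal arcs. On each of them the mean of $|h|$ is at most $\lambda:=1+n^{1/3}\|h\|_3\lesssim1$. Moreover $g$ oscillates by at most $\pi$ on each. So Lemma \ref{lem:CZ} applies to $\Re h=\Re f-\Re g$ with $L=e^\pi M$. Summing over the arcs gives
\[
\int_{\{\Re h>\lambda\}}|e^h|\lesssim\|h\|_3^3\lesssim1/n .
\]
Let $v=e^h-1$. Where $\Re h\le\lambda$, Taylor's formula bounds $|v-h-\frac12h^2|$ by $e^\lambda|h|^3$. Elsewhere it is at most $|e^h|+3|h|^3$. So Proposition \ref{prop:traces} applies to $v$. Together with \eqref{eq:ratio}, Lemma \ref{lem:exact} and \eqref{eq:det3}, it gives
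$\log|D_n(e^f)|\le\Re E_n(f)+\mathcal O(1)$.
\end{proof}

\begin{proof}[Proof of part (2)]
Now $g$ and $h$ are real. Put $h^\flat=h\mathbf 1_{\{|h|\le1\}}$ and $h^\sharp=h-h^\flat$. Then $\|h^\sharp\|_1\le\|h\|_3^3\lesssim1/n$. The function $v=e^{h^\flat}-1$ satisfies $|v-h-\frac12h^2|\lesssim|h|^3$, and the eigenvalues of $\Pi_v$ lie in $[e^{-1}-1,e-1]$. By Proposition \ref{prop:traces}, \eqref{eq:ratio} and \eqref{eq:det3real},
\begin{equation}\label{eq:flat}
D_n(e^{g+h^\flat})\asymp e^{E_n(f)} .
\end{equation}

Choose a basis $\psi_1,\dots,\psi_n$ of $e^{g/2}\mathcal P_n$ that is orthonormal for the weight $e^{h^\flat}$ and orthogonal for the weight $e^h$. Let $\lambda_j=\int|\psi_j|^2e^h$. Toeplitz determinants are Gram determinants, so $D_n(e^f)/D_n(e^{g+h^\flat})=\prod_j\lambda_j$. By Jensen's inequality,
\[
\log\lambda_j\ge-\int|h^\sharp|\,|\psi_j|^2e^{h^\flat}.
\]
The sum $\sum_j|\psi_j(x)|^2$ is the maximum of $|\psi(x)|^2$ over all $\psi\in e^{g/2}\mathcal P_n$ with $\int|\psi|^2e^{h^\flat}=1$. It is therefore at most $e\,\Pi(x,x)\le\frac32en$. So the negative parts of the $\log\lambda_j$ add up to $\mathcal O(1)$. With \eqref{eq:flat} this gives
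\begin{equation}\label{eq:lower}
F_n(e^f)\gtrsim\max\bigl(1,\max_j\lambda_j\bigr),
\end{equation}
which proves the first claim.

Next, $\max_j\lambda_j\ge\int|\psi|^2e^h\big/\int|\psi|^2e^{h^\flat}$ for $\psi=\Pi(\cdot,y)$ and any $y$. We have $\|\psi\|_2^2=\Pi(y,y)\le\frac32n$. By \eqref{eq:kernel} and $|\delta|\le nd/2$, we have $|\psi(x)|\ge n/\pi$ when $d(x,y)\le2/n$. Hence \eqref{eq:lower} implies
\[
n\int_{\{x:\,d(x,y)\le2/n\}}e^h\lesssim F_n(e^f).
\]
Let $I$ be an arc with length in $[\pi/n,2\pi/n]$. It is covered by two arcs of radius $2/n$, so $\av{e^h}_I\lesssim F_n(e^f)$. Also $|\av h_I|\lesssim1$, and $g$ oscillates by at most $\pi$ on $I$. Thus $\av{e^{f-\av f_I}}_I\lesssim F_n(e^f)$. Every arc has this form for some $n$, so $[f]\lesssim\sup_nF_n(e^f)$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{The determinant and its zeros}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
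Lemmas \ref{lem:besov} and \ref{lem:half} bound $\|f\|_\B$ and $\Lambda(f)$ in terms of $\kappa$. Apply Theorem \ref{thm:weights}.
\end{proof}

The next proof estimates an angle between past and future, in the spirit of Helson and Szeg\H{o} \cite{HS}.

\begin{proposition}\label{prop:quarter}
If $\kappa(f)<\frac14$, then $D_n(e^f)\ne0$ for all $n$.
\end{proposition}

\begin{proof}
Put $\kappa=\kappa(f)$, and assume first that $f$ is a trigonometric polynomial. Let $R$ be the orthogonal projection of $L^2(\T)$ onto the frequencies $\ge n$, and let $R^\perp=I-R$. Let $u$ be $f_+$ or $\overline{f_-}$. We claim that
\begin{equation}\label{eq:angle}
\|R(e^u\psi)\|_2<\|R^\perp(e^u\psi)\|_2\qquad\text{for }0\ne\psi\in\mathcal P_n .
\end{equation}
The operator $RuR^\perp$ has the Hankel matrix $(u_{j+k+1})_{j,k\ge0}$, so its norm is at most $\pi\kappa$ by Hilbert's inequality. Also $R\bar uR^\perp=0$. For $0\le s\le1$ let $\xi_s=e^{s(u-\bar u)}e^{\bar u}\psi$. Since $u-\bar u$ is purely imaginary, $\|\xi_s\|_2$ is constant, and we normalize it to be $1$. The function $y(s)=\|R\xi_s\|_2^2$ satisfies $y(0)=0$ and
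\[
\frac{dy}{ds}=2\Re\bigl((u-\bar u)\xi_s,R\xi_s\bigr)=2\Re\bigl(uR^\perp\xi_s,R\xi_s\bigr)\le2\pi\kappa\sqrt{y(1-y)} .
\]
Hence $\arcsin\sqrt{y(1)}\le\pi\kappa<\pi/4$. As $\xi_1=e^u\psi$, this proves \eqref{eq:angle}.

Given $0\ne\psi\in\mathcal P_n$, choose $\chi\in\mathcal P_n$ such that $e^{\overline{f_-}}\chi$ and $e^{f_+}\psi$ have the same first $n$ Taylor coefficients. By \eqref{eq:angle} and the Cauchy--Schwarz inequality,
\[
\int e^f\psi\bar\chi=\|R^\perp(e^{f_+}\psi)\|_2^2+\bigl(R(e^{f_+}\psi),R(e^{\overline{f_-}}\chi)\bigr)\ne0 .
\]
So $T_n(e^f)$ is injective.

For general $f\ne0$ consider $f^{(N)}=K_N*f$, which satisfies $\kappa(f^{(N)})\le\kappa$. By Lemma \ref{lem:half}, the functions $e^{tf^{(N)}}$ are bounded in $L^2$, locally uniformly in $|t|<1/(4\kappa)$. They converge to $e^{tf}$ almost everywhere, hence in $L^1$. So the zero-free functions $D_n(e^{tf^{(N)}})$ converge to $D_n(e^{tf})$ locally uniformly in this disc. The limit equals $1$ at $t=0$, and by Hurwitz's theorem it does not vanish at $t=1$.
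\end{proof}

\begin{proposition}\label{prop:zeros}
For every $n$ there is an $f$ with $\kappa(f)<\frac12$ and $D_n(e^f)=0$.
\end{proposition}

\begin{proof}
The trigonometric polynomial $V=\frac{i\pi}{2H_L}(U_0-U_L)$ is purely imaginary, and $e^V=-1$ at $x=0$. As $L\to\infty$, both $\kappa(V)$ and $\|V\|_2$ tend to zero, so $T=T_n(e^V)$ tends to the identity. Let $\mathbf e=(1,\dots,1)^{\mathsf T}$, and let $\gamma$ be Euler's constant. Fix $L$ so large that $\kappa(V)<\frac12$, that $T$ is invertible, and that
\[
\zeta_0=\pi^{-1}e^{-\gamma}\,\mathbf e^{\mathsf T}T^{-1}\mathbf e
\]
has positive real part.

Let $\zeta$ range over a closed disc around $\zeta_0$ inside the right half-plane. Put $\lambda=\frac12(1-\zeta/N)$ and $f=V+\lambda U_N$. For large $N$ we have $\kappa(f)=\max(\kappa(V),|\lambda|)<\frac12$. Let $\chi$ be smooth. By \eqref{eq:UN}, the integral of $\chi e^{\lambda U_N}$ over $|x|>1/N$ is $\int\chi+\mathcal O(N^{-1}\log N)$. The integral over $|x|\le1/N$ is
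\[
\int_{-1/N}^{1/N}\bigl(e^{H_N}|x|\bigr)^{-2\lambda}\bigl(\chi(0)+\mathcal O(N|x|)\bigr)\frac{dx}{2\pi}
=\frac{(Ne^{-H_N})^{2\lambda}}{\pi\zeta}\,\chi(0)+\mathcal O(1/N).
\]
Taking $\chi=e^Vz^{-k}$, we see that $T_n(e^f)\to T-\frac{e^{-\gamma}}{\pi\zeta}\mathbf e\mathbf e^{\mathsf T}$ as $N\to\infty$, uniformly in $\zeta$. Hence $D_n(e^f)\to(1-\zeta_0/\zeta)\det T$. By Hurwitz's theorem, $D_n(e^f)$ vanishes for some $\zeta$ in the disc once $N$ is large.
\end{proof}

\subsection{Cumulants}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:quarter} and \ref{prop:zeros} show that $\frac14\le\kappa_*<\frac12$. Fix radii $\kappa_*<R_1<R_2<\frac12$. By homogeneity we may assume that $\kappa(f)=1$. The function $G(t)=F_n(e^{tf})$ is analytic in $|t|<\frac12$ and has no zeros in $|t|<\kappa_*$. Moreover $G(0)=1$, and by Theorem \ref{thm:disc}, $|G|\le A$ on $|t|\le R_2$ for an absolute constant $A$.

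Let $t_1,\dots,t_\nu$ be the zeros of $G$ in $|t|<R_1$. Jensen's formula gives $\nu\le\log A/\log(R_2/R_1)$. On $|t|=R_2$ we have $|1-t/t_j|\ge R_2/R_1-1$. By the maximum principle, $G_1=G/\prod_j(1-t/t_j)$ is bounded on $|t|\le R_2$ by an absolute constant $A_1$. So $\log G_1$ is analytic in $|t|<R_1$, vanishes at $0$, and has real part at most $\log A_1$. By the Borel--Carath\'eodory inequality its $m$-th Taylor coefficient has modulus at most $2R_1^{-m}\log A_1$. For $m\ge3$ we conclude that
\[
C_m^{(n)}(f)=-\frac1m\sum_{j=1}^\nu t_j^{-m}+\mathcal O(R_1^{-m}).
\]
Since $|t_j|\ge\kappa_*$ and $R_1>\kappa_*$, this proves \eqref{eq:main}.

For \eqref{eq:optimal}, choose $n_l$, functions $f^{(l)}$ with $\kappa(f^{(l)})=1$, and numbers $\tau_l\to\kappa_*$ such that $D_{n_l}(e^{\tau_lf^{(l)}})=0$. By Theorem \ref{thm:disc} and Montel's theorem we may assume that $F_{n_l}(e^{tf^{(l)}})$ converges locally uniformly in $|t|<\frac12$ to a function $G$. Then $G(0)=1$ and $G(\kappa_*)=0$, and $G$ has no zeros in $|t|<\kappa_*$. Let $\kappa_*w_1,\dots,\kappa_*w_\nu$ be its zeros on $|t|=\kappa_*$, listed with multiplicity. The Taylor coefficients of $\log G$ satisfy
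\[
m\kappa_*^m\lim_{l\to\infty}C_m^{(n_l)}(f^{(l)})=-\sum_{j=1}^\nu w_j^{-m}+o(1),\qquad m\to\infty .
\]
The Ces\`aro means in $m$ of $|\sum_jw_j^{-m}|^2$ converge to a positive integer. This proves \eqref{eq:optimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
Let $\|f\|_\B=1$. By \eqref{eq:smallball} and Theorem \ref{thm:weights}, $F_n(e^{tf})$ is bounded by an absolute constant on $|t|\le c_0$. By the Schwarz lemma there is an absolute $c$ such that $|F_n(e^{tf})-1|\le\frac12$ on $|t|\le1/c$. There $|\log F_n(e^{tf})|\le1$, and Cauchy's estimate gives $|C_m^{(n)}(f)|\le c^m$.

For the converse let $\Gamma_n(f,u,v)=\mathbb E\,X_n(f)X_n(u)X_n(v)$. For each $n$ this is a bounded symmetric trilinear form on $L^3$, and
\[
\Gamma_n(f,u,u)=C_3^{(n)}(f+u)+C_3^{(n)}(f-u)-2C_3^{(n)}(f).
\]
By polarization and the uniform boundedness principle there is a constant $A$ such that
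\begin{equation}\label{eq:UBP}
|\Gamma_n(f,u,v)|\le A\|u\|_\B\|v\|_\B\qquad\text{for all }n\text{ and }u,v\in\B .
\end{equation}
Let $u$ and $v$ be polynomials with frequencies in $[n,64n]$. Then $T_n(e^{t_2u+t_3v})=I$. If $f$ is bounded, the derivative of $\log D_n(e^{t_1f+t_2u+t_3v})$ in $t_1$ at $t_1=0$ is therefore $n\int fe^{t_2u+t_3v}$. This gives $\Gamma_n(f,u,v)=n\int fuv$, and the identity extends to $f\in L^3$ by continuity. Since $\|u\|_\B\lesssim n^{1/3}\|u\|_3$, and likewise for $v$, \eqref{eq:UBP} becomes
\begin{equation}\label{eq:dual}
\Bigl|\int fuv\Bigr|\lesssim An^{-1/3}\|u\|_3\|v\|_3 .
\end{equation}
The same bound holds for all translates of $f$. Hence it holds with $f$ replaced by $G=(z^{-ln}K_n)*f$.

Let $17\le l\le63$, and choose
\[
u=z^{-5n}\,\overline G,\qquad v=z^{5n}\bigl((2K_{4n}-K_{2n})*|G|\bigr).
\]
Both have frequencies in $[n,64n]$, and $\|v\|_3\le3\|G\|_3$. The frequencies of $|G|^2$ lie in $[-2n,2n]$, where the coefficients of $2K_{4n}-K_{2n}$ equal $1$. So $\int Guv=\|G\|_3^3$, and \eqref{eq:dual} yields $\|G\|_3\lesssim An^{-1/3}$.

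For $j\ge5$ and $n=2^{j-5}$ we have $\overline{W_j}=\sum_{l=17}^{63}c_lz^{-ln}K_n$ with $0\le c_l\le1$. Thus $\|u_j^-\|_3\lesssim A2^{-j/3}$. The reflection $x\mapsto-x$ preserves $\B$ and $\Gamma_n$, so the same holds for $u_j^+$. Hence $f\in\B$.
\end{proof}

\subsection{The limit theorem}

For real $f$ and smooth $V$, Theorem \ref{thm:limit} is a relative Szeg\H{o} theorem of the type studied in \cite{DK}. We derive the case we need from Szeg\H{o}'s theorem on Christoffel functions \cite[Chapter 2]{Sim1}. It states that if $f\in L^1$ is real, $f_0=0$, $e^f\in L^1$ and $|w|<1$, then
\begin{equation}\label{eq:christoffel}
\lambda_n(w):=\min_{\psi\in\mathcal P_{n+1},\ \psi(w)=1}\int|\psi|^2e^f\ \longrightarrow\ (1-|w|^2)\,e^{2\Re f_+(w)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:omega} and Theorem \ref{thm:weights}, $f+V\in\Omega$, and the maps $u\mapsto F_n(e^u)$ are locally bounded on $\Omega$, uniformly in $n$. They are analytic on complex lines. By the Schwarz lemma they are therefore locally Lipschitz, uniformly in $n$.

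Suppose first that $f$ is real and $V=\log|1-\bar wz|^2$ with $|w|<1$. Computing the Gram determinant of the basis $1,\,z-w,\,(z-w)z,\dots,(z-w)z^{n-1}$ gives $D_{n+1}(e^f)=\lambda_n(w)D_n(e^{f+V})$. For $w=0$ this reads $D_{n+1}(e^f)=\lambda_n(0)D_n(e^f)$. By \eqref{eq:christoffel},
\[
\frac{D_n(e^{f+V})}{D_n(e^f)}\longrightarrow\frac{e^{-2\Re f_+(w)}}{1-|w|^2}.
\]
Since $V_{-k}=\overline{V_k}=-w^k/k$ for $k\ge1$, the quantity $e^{E_n(f+V)-E_n(f)}$ has the same limit. As $F_n(e^f)$ is bounded, $F_n(e^{f+V})-F_n(e^f)\to0$.

By iteration the same holds for $V=\log|p|^2$, where $p$ is any polynomial with $p(0)=1$ and no zeros in the closed unit disc. Such functions are dense among the real elements of $\B_0$. Indeed, if $V$ is a real trigonometric polynomial and $p$ runs through the Taylor polynomials of $e^{V_+}$, then $\log|p|^2\to V$ in $C^1$. The uniform Lipschitz bound now proves the theorem for all real $f\in\Omega$ and real $V\in\B_0$.

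For complex $f$ and $V$, put $f^t=t_1\Re f+t_2\Im f$ and $V^t=t_3\Re V+t_4\Im V$. The functions
\[
t\longmapsto F_n(e^{f^t+V^t})-F_n(e^{f^t})
\]
are analytic and locally uniformly bounded on the convex open set $\{t\in\mathbb C^4:f^t\in\Omega\}$, which contains $0$. They tend to zero at its real points. By Vitali's theorem they tend to zero on the whole set, and in particular at $t=(1,i,1,i)$. Formula \eqref{eq:newszego} is the case $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bax} G. Baxter, \emph{Polynomials defined by a difference system}, J. Math. Anal. Appl. \textbf{2} (1961), 223--263.

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{BD} N. Bradinoff and M. Duits, \emph{On Toeplitz determinants and CUE linear statistics with slow Fourier decay}, arXiv:2608.13182.

\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, \emph{Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble}, arXiv:2611.02205.

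\bibitem{CK} T. Claeys and I. Krasovsky, \emph{Toeplitz determinants with merging singularities}, Duke Math. J. \textbf{164} (2015), 2897--2987.

\bibitem{DIK1} P. Deift, A. Its and I. Krasovsky, \emph{Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities}, Ann. of Math. \textbf{174} (2011), 1243--1299.

\bibitem{DIK2} P. Deift, A. Its and I. Krasovsky, \emph{On the asymptotics of a Toeplitz determinant with singularities}, arXiv:1206.1292.

\bibitem{DJ} M. Duits and K. Johansson, \emph{Powers of large random unitary matrices and Toeplitz determinants}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1169--1187.

\bibitem{DK} M. Duits and R. Kozhan, \emph{Relative Szeg\H{o} asymptotics for Toeplitz determinants}, Int. Math. Res. Not. (2019), 5441--5496.

\bibitem{Ehr} T. Ehrhardt, \emph{A status report on the asymptotic behavior of Toeplitz determinants with Fisher--Hartwig singularities}, Oper. Theory Adv. Appl. \textbf{124} (2001), 217--241.

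\bibitem{Fahs} B. Fahs, \emph{Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities}, Comm. Math. Phys. \textbf{383} (2021), 685--730.

\bibitem{GR} J. Garc\'{\i}a-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{HS} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. \textbf{51} (1960), 107--138.

\bibitem{Hru} S. V. Hru\v{s}\v{c}ev, \emph{A description of weights satisfying the $A_\infty$ condition of Muckenhoupt}, Proc. Amer. Math. Soc. \textbf{90} (1984), 253--257.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{Joh} K. Johansson, \emph{On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. \textbf{112} (1988), 257--304.

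\bibitem{Kar} A. Yu. Karlovich, \emph{Higher order asymptotic formulas for Toeplitz matrices with symbols in generalized H\"older spaces}, arXiv:0705.0432.

\bibitem{Sim1} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

\bibitem{Sim2} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
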